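\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{A Short Proof of a Stronger Bound for Forbidden Submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\fs}{\mathrm{fs}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
For a $k\times l$ $(0,1)$-matrix $F$, let $\fs(m,F)$ be the greatest number of columns in an $m$-rowed $(0,1)$-matrix which has distinct columns and avoids $F$ as a submatrix. M\'eroueh proved that $\fs(m,F)$ is at most $m^{2+o(1)}$ for $k=2$ and at most $m^{5k/3-1+o(1)}$ for $k\geq 3$. We give a short, self-contained proof that $\fs(m,F)=O(m^k\log m)$ for every $k$. This implies both bounds, and is within a logarithmic factor of a conjecture of Anstee, Frankl, F\"uredi and Pach.
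\end{abstract}

\section{Introduction}

How many different columns of zeros and ones can be written side by side before a prescribed pattern is forced to appear? Throughout, all matrices have entries in $\{0,1\}$, and $M$ \emph{contains} $F$ if some rows and columns of $M$, kept in their original order, form exactly the matrix $F$. Thus zeros must be matched as well as ones.

\begin{definition}
A matrix with no two equal columns is called \emph{simple}. We write $\fs(m,F)$ for the largest $n$ such that some simple $m\times n$ matrix does not contain $F$.
\end{definition}

If $F$ is the $k\times 2$ all-ones matrix, then listing all columns with exactly $k$ ones shows that $\fs(m,F)\geq\binom{m}{k}$. It has been conjectured that no $k$-rowed matrix allows a higher order of growth.

\begin{conjecture}[Anstee and F\"uredi \cite{ansteefuredi}, Frankl, F\"uredi and Pach \cite{ffp}]
\label{conj}
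Every $k\times l$ matrix $F$ satisfies $\fs(m,F)=O_F(m^k)$.
\end{conjecture}

The bound $O_F(m^{2k-1})$ appears in \cite{ffp}, and Anstee \cite{anstee} lowered its exponent by $(k-1)/(13\log_2 l)$. Special cases of the conjecture were settled by Anstee and F\"uredi \cite{ansteefuredi} and by Anstee and Chen \cite{ansteechen}. The best exponents independent of $l$ that we know of are due to M\'eroueh \cite[Theorem 1.3]{meroueh}, who proved that
\begin{equation}
\label{old}
\fs(m,F)\leq
\begin{cases}
m^{2+o(1)} & \text{if } k=2,\\
m^{5k/3-1+o(1)} & \text{if } k\geq 3.
\end{cases}
\end{equation}
That proof uses compressions to find shattered sets and then improves an exponent by iteration, with a separate and longer counting argument for $k\geq3$. Our aim is to give a simpler proof, which treats all $k$ at once and yields more.

\begin{theorem}
\label{main}
Let $k,l\geq 1$ and let $F$ be a $k\times l$ matrix. Then
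$$\fs(m,F)=O_F(m^k\log m).$$
\end{theorem}

Since $\log m=m^{o(1)}$, and $k<5k/3-1$ when $k\geq 3$, both parts of (\ref{old}) follow. By the example above, the exponent $k$ cannot be lowered in general.

The proof builds on the linear algebra proof, due to Frankl and Pach \cite{franklpach}, of the Sauer--Shelah lemma \cite{sauer,shelah}. The new step is to run their argument through successive halvings of the set of columns, imposing further equations only inside shattered $k$-sets. Repeated halving is a standard device, used in a similar spirit in offline algorithms \cite{eppstein}. The idea of concentrating on the rows which lie in shattered $k$-sets, and then subdividing the columns, is already present in \cite{meroueh}. No result from these papers is assumed below.

\section{Shattered sets}

Write $[m]=\{1,\ldots,m\}$. Let $M$ be an $m\times n$ matrix, and let $A_j\subseteq[m]$ be the set of rows in which column $j$ has a one.

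\begin{definition}
An interval $I\subseteq[n]$ \emph{shatters} a set $T\subseteq[m]$ if every subset of $T$ equals $A_j\cap T$ for some $j\in I$.
\end{definition}

An interval which shatters $T$ also shatters every subset of $T$. We need two known facts, whose proofs we include. The first is our only use of the forbidden matrix. It underlies the bound of \cite{ffp} and the counting of ``contributions'' in \cite{ansteechen,meroueh}.

\begin{lemma}
\label{disjoint}
If $l$ pairwise disjoint intervals shatter the same $k$-set $S$, then $M$ contains every $k\times l$ matrix $F$.
\end{lemma}

\begin{proof}
From the $i$th interval from the left, take a column whose restriction to the rows in $S$ is the $i$th column of $F$.
\end{proof}

The second fact detects shattered sets. Given real weights $w_1,\ldots,w_n$ on the columns, an interval $I$ and a set $T\subseteq[m]$, put
$$w(I,T)=\sum_{j\in I:\ T\subseteq A_j} w_j .$$

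\begin{lemma}[Frankl and Pach \cite{franklpach}]
\label{minimal}
If $w(I,T)\neq0$, then $I$ shatters some $U\subseteq T$ with $w(I,U)\neq 0$.
\end{lemma}

\begin{proof}
Let $U\subseteq T$ be minimal with $w(I,U)\neq0$. For each $B\subseteq U$, inclusion--exclusion gives
$$\sum_{j\in I:\ A_j\cap U=B}w_j=\sum_{C:\ B\subseteq C\subseteq U}(-1)^{|C\setminus B|}\,w(I,C)=\pm\, w(I,U)\neq0 .$$
In particular the sum on the left has at least one term.
\end{proof}

\section{Halving the columns}

Suppose now that $n=2^h$. For $0\leq i\leq h$, cut $[n]$ into $2^i$ intervals of equal length, and call these the \emph{blocks} of \emph{level} $i$. A block with more than one element splits into two blocks of the next level, its \emph{halves}. We show that the blocks of a long simple matrix must, between them, shatter many $k$-sets.

\begin{proposition}
\label{many}
Let $k\geq1$ and let $M$ be a simple $m\times n$ matrix with $n=2^h$. Let $s$ be the number of pairs $(I,S)$ in which $I$ is a block and $S$ is a $k$-set shattered by $I$. Then
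$$n\leq\sum_{i=0}^{k-1}\binom{m}{i}+2^{k+1}s .$$
\end{proposition}

\begin{proof}
Consider the following homogeneous linear equations in $w_1,\ldots,w_n$:
\begin{itemize}
\item[(a)] $w([n],U)=0$ for each $U\subseteq[m]$ with $|U|<k$;
\item[(b)] $w(J,U)=0$ for each of the $s$ pairs $(I,S)$, each half $J$ of $I$ and each $U\subseteq S$.
\end{itemize}
If the proposition fails, there are more unknowns than equations, so we may fix a non-zero solution. Call a block $I$ \emph{active} if it shatters some set $T$ with $|T|\geq k$ and $w(I,T)\neq0$.

The block $[n]$ is active. Indeed, among the sets $A_j$ with $w_j\neq0$, choose one of largest size. As $M$ is simple, $w([n],A_j)=w_j\neq0$. By Lemma \ref{minimal}, $[n]$ shatters a set $T$ with $w([n],T)\neq0$, and (a) forces $|T|\geq k$.

Now let $I$ be a shortest active block, and let $T$ witness that it is active. A single column shatters no non-empty set, so $I$ has two halves, and one of them, say $J$, has $w(J,T)\neq0$. By Lemma \ref{minimal}, $J$ shatters some $U\subseteq T$ with $w(J,U)\neq0$. Since $J$ is not active, $|U|<k$. Hence there is a $k$-set $S$ with $U\subseteq S\subseteq T$. But $I$ shatters $S$, so (b) gives $w(J,U)=0$, a contradiction.
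\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Let $m\geq2$ and choose the integer $h$ with $2^h\leq\fs(m,F)<2^{h+1}$. Take a simple $m\times 2^h$ matrix which does not contain $F$. By Lemma \ref{disjoint}, each $k$-set is shattered by fewer than $l$ blocks on each of the $h+1$ levels. So $s\leq(h+1)\,l\binom{m}{k}$, and Proposition \ref{many} gives
\begin{equation}
\label{final}
2^h=O_F\bigl((h+1)\,m^k\bigr).
\end{equation}
The columns are distinct, so $h\leq m$. Thus $2^h=O_F(m^{k+1})$, which means that $h=O_F(\log m)$. Substituting this into (\ref{final}) gives $\fs(m,F)<2^{h+1}=O_F(m^k\log m)$.
\end{proof}

\section{Concluding remark}

The factor $\log m$ is the number of levels: Lemma \ref{disjoint} limits the number of disjoint blocks which shatter a given $k$-set, but not the number of nested ones. Conjecture \ref{conj} asks for this factor to be removed, and our argument leaves that open.

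\end{document}
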